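\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\f}{\varphi}
\newcommand{\G}{\Gamma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\Bes}{B_{\infty,1}^1}
\newcommand{\ri}{\mathrm i}
\newcommand{\dg}{\mathfrak D}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Almost commuting operators and Cauchy's formula]
{Besov functions of almost commuting operators\\ via Cauchy's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\footnotesize
\noindent{\bf Abstract.}
Let $A$ and $B$ be bounded self-adjoint operators with $AB-BA\in\bS_1$.
Aleksandrov and Peller proved that the operators $\f(A,B)$,
$\f\in\Bes(\R^2)$, commute modulo $\bS_1$ and satisfy the Helton--Howe trace
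formula. We give a short proof in which Cauchy's formula and one elementary
resolvent estimate replace sampling expansions and Haagerup-like tensor
products. It yields explicit constants and also shows that
$\f(A,B)\psi(A,B)-(\f\psi)(A,B)\in\bS_1$.

\medskip
\begin{center}
{\bf Fonctions de Besov d'op\'erateurs presque commutants et formule de Cauchy}
\end{center}

\noindent{\bf R\'esum\'e.}
Nous d\'eduisons de la formule de Cauchy le th\'eor\`eme d'Aleksandrov et Peller
qui \'etend \`a $\Bes(\R^2)$ la formule de Helton et Howe. La preuve montre aussi
que le calcul fonctionnel correspondant est multiplicatif modulo $\bS_1$.
\par}

\medskip
\begin{center}{\bf Version fran\c caise abr\'eg\'ee}\end{center}

Notons $R_A(z)=(z-A)^{-1}$. Pour $f$ enti\`ere et $\G$ un contour autour des
spectres, la r\`egle de Leibniz donne
$$
[f(A,B),Q]=\frac1{2\pi\ri}\int_\G
\big([R_A(z),Q]f(z,B)+f(A,z)[R_B(z),Q]\big)\,dz .
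$$
Si $\G$ passe \`a distance $\delta$ d'un segment contenant les spectres,
l'int\'egrale de $\|[R_A(z),Q]\|_{\bS_1}$ le long de $\G$ ne d\'epasse pas
$4\pi\delta^{-1}\|[A,Q]\|_{\bS_1}$. On applique ces deux faits au $n$-i\`eme bloc
de Littlewood--Paley de $\f$, avec $\delta=2^{-n-1}$, puis on somme en $n$.

\section{\bf Introduction}

Two commuting self-adjoint operators have a joint spectral measure, and
functions of the pair are integrals against it. Without commutativity one uses
instead the double operator integral of Birman and Solomyak \cite{BS},
\begin{equation}\label{doi}
\f(A,B)=\iint\f(x,y)\,dE_A(x)\,dE_B(y),
\end{equation}
which sends $x^jy^k$ to $A^jB^k$. All operators in this note are bounded. We call
$A$ and $B$ {\it almost commuting} if $[A,B]=AB-BA$ lies in the trace class $\bS_1$.

The starting point of the subject is the following theorem of Helton and Howe
\cite{HH}, with the density supplied by the work of Pincus and Carey \cite{Pi,CP}.
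{\it To each pair of almost commuting self-adjoint operators $A$, $B$ there
corresponds a compactly supported function $g\in L^1(\R^2)$, the principal
function, such that
\begin{equation}\label{HH}
\trace\big(\ri[\f(A,B),\psi(A,B)]\big)=\frac1{2\pi}\iint_{\R^2}
\Big(\frac{\partial\f}{\partial x}\frac{\partial\psi}{\partial y}
-\frac{\partial\f}{\partial y}\frac{\partial\psi}{\partial x}\Big)g\,dx\,dy
\end{equation}
for all polynomials $\f$ and $\psi$.}

Carey and Pincus \cite{CP} went from polynomials to Fourier transforms of
measures satisfying a moment condition. Peller \cite{Pe2} then asked for large
classes of functions carrying a calculus with four properties:
\begin{itemize}
\item[(i)] $\f(A,B)$ depends linearly on $\f$;
\item[(ii)] a product $u(x)v(y)$ is sent to $u(A)v(B)$;
\item[(iii)] all commutators $[\f(A,B),\psi(A,B)]$ are of trace class;
\item[(iv)] their traces are given by \eqref{HH}.
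\end{itemize}
He showed that $C^1$ is too large, and that a certain intersection of projective
tensor products is admissible. Aleksandrov and Peller \cite{AP1,AP2} established
(i)--(iv) on the whole Besov class $\Bes(\R^2)$, with a bilinear bound for the
trace norms in (iii).

Their proof uses the method of \cite{ANP}. The divided differences of a
band-limited function are expanded in double sampling series, and the coefficient
matrices are estimated on $\ell^2$. This places the divided differences in
Haagerup-like tensor products, for which triple operator integrals are defined by
duality from those of \cite{JTT}. The recent extensions to other Schatten classes
and to unitary operators \cite{Pe4,AP3} use the same method.

In this note we prove the theorem of Aleksandrov and Peller without these tools.
We write $[f(A,B),Q]$ as a sum of two Cauchy integrals, each in a single variable.
In each of them the other operator enters only through a bounded factor standing
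outside the commutator. So only commutators of resolvents have to be estimated,
and for this the Cauchy--Schwarz inequality is enough.

That estimate (Lemma \ref{res}) is not a new idea. It is a simple instance of the
square integrability of resolvents that underlies Kato's theory of smoothness
\cite{K}. The closest earlier work is that of Frank and Pushnitski
\cite[\S2]{FP}. They combined essentially the same computation with Dyn'kin's
pseudoanalytic continuation to reprove Peller's trace class theorem \cite{Pe1}
for functions of {\it one} operator; see also \cite{ABF} for a related approach to
divided differences. Our contribution is to apply it to two noncommuting
operators, through Lemma \ref{cauchy}. The dyadic decomposition and the
substitution $Q=\psi(A,B)$ are used as in \cite{AP1}.

Properties (i) and (ii) are checked in \S2, (iii) in \S3, and (iv) in \S4. Apart
from textbook facts we use only the polynomial case of \eqref{HH}, and only in
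\S4. In \S3 we also answer the question on almost multiplicativity raised in
\cite[\S3]{AP1}. In \S5, on which nothing else depends, we recover the commutator
formula of \cite{AP1} in its original notation.

\section{\bf Contour integrals of resolvents}

Let $A$ and $B$ be self-adjoint, and fix an interval $J=[-r,r]$, $r>0$, containing
both spectra. If $\f\in C^1(J^2)$, then
$\f(x,y)=\f(-r,y)+\int_J\chi_{(t,r]}(x)\,\partial_x\f(t,y)\,dt$.
Thus $\f$ is an integral of products of functions of one variable, and
\eqref{doi} is the weak integral
$$
\f(A,B)=\f(-r,B)+\int_JE_A\big((t,r]\big)\,(\partial_x\f)(t,B)\,dt .
$$
Properties (i) and (ii) can be read off from this formula, and so can the bound
\begin{equation}\label{C1}
\|\f(A,B)\|\le\max_{J^2}|\f|+2r\max_{J^2}|\partial_x\f| .
\end{equation}

For $\delta>0$, let $\G=\{z\in\C:\dist(z,J)=\delta\}$, oriented counterclockwise.
This contour consists of two horizontal segments and two half-circles of radius
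$\delta$. Hence
\begin{equation}\label{scal}
\int_\G\frac{|dz|}{|z-x|^2}\le2\int_\R\frac{dt}{t^2+\delta^2}
+\frac{2\pi\delta}{\delta^2}=\frac{4\pi}\delta,\qquad x\in J .
\end{equation}
We write $R_A(z)=(z-A)^{-1}$.

\begin{lem}\label{res}
If $[A,Q]\in\bS_1$, then
$$
\frac1{2\pi}\int_\G\big\|[R_A(z),Q]\big\|_{\bS_1}|dz|
\le\frac2\delta\,\big\|[A,Q]\big\|_{\bS_1}.
$$
\end{lem}

\begin{proof}
Take a Schmidt expansion $[A,Q]=\sum_ls_l(\cdot,\eta_l)\xi_l$, with unit vectors
$\xi_l$, $\eta_l$ and $\sum_ls_l=\|[A,Q]\|_{\bS_1}$. Since
$[R_A(z),Q]=R_A(z)[A,Q]R_A(z)$, we have
$$
\big\|[R_A(z),Q]\big\|_{\bS_1}\le\sum_ls_l\,\|R_A(z)\xi_l\|\,\|R_A(z)^*\eta_l\| .
$$
For a unit vector $\xi$, the spectral theorem and \eqref{scal} give
$$
\int_\G\|R_A(z)^*\xi\|^2|dz|=\int_\G\|R_A(z)\xi\|^2|dz|
=\int_J\int_\G\frac{|dz|}{|z-x|^2}\,d(E_A(x)\xi,\xi)\le\frac{4\pi}\delta .
$$
Now apply the Cauchy--Schwarz inequality to each term of the sum.
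\end{proof}

For an entire function $f$ on $\C^2$, put
$$
L_A(f,Q)=\frac1{2\pi\ri}\int_\G[R_A(z),Q]\,f(z,B)\,dz,\qquad
L_B(f,Q)=\frac1{2\pi\ri}\int_\G f(A,z)\,[R_B(z),Q]\,dz .
$$
By Cauchy's theorem, these operators do not depend on $\delta$.

\begin{lem}\label{cauchy}
Let $f$ be entire, and let $M$ be the maximum of $|f|$ on
$(\G\times J)\cup(J\times\G)$. Then
\begin{equation}\label{leib}
[f(A,B),Q]=L_A(f,Q)+L_B(f,Q).
\end{equation}
If $[A,Q]$ and $[B,Q]$ are of trace class, then so are both terms, and
\begin{equation}\label{est}
\|L_A(f,Q)\|_{\bS_1}\le\frac{2M}\delta\big\|[A,Q]\big\|_{\bS_1},\qquad
\|L_B(f,Q)\|_{\bS_1}\le\frac{2M}\delta\big\|[B,Q]\big\|_{\bS_1}.
\end{equation}
\end{lem}

\begin{proof}
For $f=x^jy^k$, Cauchy's formula turns \eqref{leib} into the Leibniz rule
$$
[A^jB^k,Q]=[A^j,Q]B^k+A^j[B^k,Q].
$$
The Taylor polynomials of an entire function converge to it locally uniformly,
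together with their derivatives. In view of \eqref{C1}, we may pass to the limit
in \eqref{leib} in the operator norm. Finally, $\|f(z,B)\|\le M$ and
$\|f(A,z)\|\le M$ for $z\in\G$, so \eqref{est} follows from Lemma \ref{res}.
\end{proof}

\section{\bf Commutators and products of Besov functions}

We recall the definition of the homogeneous Besov class; see \cite{Pee} and
\cite[\S2]{AP2}. Fix a smooth function $w\ge0$ supported in $[1/2,2]$ with
$\sum_{n\in\Z}w(2^{-n}s)=1$ for $s>0$. For a tempered distribution $\f$ on $\R^2$,
define $\f_n$ by $\widehat{\f_n}(\xi)=w(2^{-n}|\xi|)\widehat\f(\xi)$. Then
$\f\in\Bes(\R^2)$ means that
$$
\|\f\|_{\Bes}=\sum_{n\in\Z}2^n\|\f_n\|_{L^\infty}<\infty
\qquad\text{and}\qquad\nabla\f=\sum_{n\in\Z}\nabla\f_n .
$$
By Bernstein's inequality the last series converges uniformly. So $\f\in C^1$ and
\begin{equation}\label{LP}
\f=\f(0)+\sum_{n\in\Z}\big(\f_n-\f_n(0)\big)\qquad\text{in }C^1(J^2).
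\end{equation}
We also use the standard Paley--Wiener bound for band-limited functions: $\f_n$
extends to an entire function, and
\begin{equation}\label{PW}
|\f_n(\zeta)|\le\|\f_n\|_{L^\infty}\exp\big(2^{n+1}|\operatorname{Im}\zeta|\big),
\qquad\zeta\in\C^2 .
\end{equation}

\begin{thm}\label{Q}
Let $A$, $B$ be self-adjoint, let $[A,Q],[B,Q]\in\bS_1$, and let
$\f\in\Bes(\R^2)$. Then
\begin{equation}\label{series}
[\f(A,B),Q]=\sum_{n\in\Z}L_A(\f_n,Q)+\sum_{n\in\Z}L_B(\f_n,Q),
\end{equation}
where both series converge absolutely in $\bS_1$, and
$$
\big\|[\f(A,B),Q]\big\|_{\bS_1}\le4e\,\|\f\|_{\Bes}
\big(\|[A,Q]\|_{\bS_1}+\|[B,Q]\|_{\bS_1}\big).
$$
\end{thm}

\begin{proof}
By \eqref{LP} and \eqref{C1}, $[\f(A,B),Q]=\sum_n[\f_n(A,B),Q]$ in the operator
norm. Apply Lemma \ref{cauchy} to $\f_n$ with $\delta=2^{-n-1}$. By \eqref{PW} we
have $M\le e\|\f_n\|_{L^\infty}$, and therefore
\begin{equation}\label{block}
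\|L_X(\f_n,Q)\|_{\bS_1}\le4e\,2^n\|\f_n\|_{L^\infty}\big\|[X,Q]\big\|_{\bS_1},
\qquad X=A,\,B.
\end{equation}
It remains to sum over $n$.
\end{proof}

Property (iii) follows by using this theorem twice.

\begin{thm}\label{main}
If $A$, $B$ are almost commuting self-adjoint operators and
$\f,\psi\in\Bes(\R^2)$, then \eqref{series} holds with $Q=\psi(A,B)$, and
$$
\big\|[\f(A,B),\psi(A,B)]\big\|_{\bS_1}
\le32e^2\,\|\f\|_{\Bes}\|\psi\|_{\Bes}\big\|[A,B]\big\|_{\bS_1}.
$$
\end{thm}

\begin{proof}
Theorem \ref{Q} for $\psi$, with $Q=A$ and with $Q=B$, gives
\begin{equation}\label{gen}
\big\|[X,\psi(A,B)]\big\|_{\bS_1}\le4e\,\|\psi\|_{\Bes}\big\|[A,B]\big\|_{\bS_1},
\qquad X=A,\,B.
\end{equation}
Hence Theorem \ref{Q} applies to $\f$ with $Q=\psi(A,B)$.
\end{proof}

The second series in \eqref{series} has a meaning of its own, which settles the
question of \cite[\S3]{AP1}. Note that $(\f\psi)(A,B)$ is defined because
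$\f\psi\in C^1$. (In \cite{Pe4,AP3} the results described as multiplicativity
modulo $\bS_p$ are estimates of commutators.)

\begin{thm}\label{mult}
Under the hypotheses of Theorem {\rm\ref{main}},
$$
\big\|\f(A,B)\psi(A,B)-(\f\psi)(A,B)\big\|_{\bS_1}
\le16e^2\,\|\f\|_{\Bes}\|\psi\|_{\Bes}\big\|[A,B]\big\|_{\bS_1}.
$$
\end{thm}

\begin{proof}
For $f$ entire and $\psi\in C^1(J^2)$ we have
$$
f(A,B)\psi(A,B)-(f\psi)(A,B)=L_B\big(f,\psi(A,B)\big).
$$
Indeed, for $f=x^jy^k$ and $\psi=x^ly^m$ both sides equal $A^j[B^k,A^lB^m]$. The
general case follows from \eqref{C1}, on approximating $f$ by its Taylor
polynomials and $\psi$ by polynomials in $C^1(J^2)$. The left-hand side vanishes
for constant $f$, so \eqref{LP} and \eqref{C1} give
$$
\f(A,B)\psi(A,B)-(\f\psi)(A,B)=\sum_{n\in\Z}L_B\big(\f_n,\psi(A,B)\big).
$$
Now use \eqref{block} and \eqref{gen}.
\end{proof}

\section{\bf The Helton--Howe formula on the Besov class}

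\begin{thm}\label{trace}
Let $A$, $B$ be almost commuting self-adjoint operators with principal function
$g$. Then \eqref{HH} holds for all $\f,\psi\in\Bes(\R^2)$.
\end{thm}

\begin{proof}
Let $\psi$ be a polynomial or an element of $\Bes(\R^2)$, and put $Q=\psi(A,B)$.
In both cases $[A,Q],[B,Q]\in\bS_1$, by Lemma \ref{cauchy} or by \eqref{gen}. We
claim that {\it if \eqref{HH} holds for this $\psi$ and all polynomials $\f$, then
it holds for this $\psi$ and all $\f\in\Bes(\R^2)$.}

Let $p_m$ be the Taylor polynomials of $\f_n$. Lemma \ref{cauchy}, applied to
$\f_n-p_m$ with $\delta=1$, shows that $[p_m(A,B),Q]\to[\f_n(A,B),Q]$ in $\bS_1$.
Also $\nabla p_m\to\nabla\f_n$ uniformly on the support of $g$. So \eqref{HH}
holds for the pair $(\f_n,\psi)$. We may sum over $n$, because
$\sum_n[\f_n(A,B),Q]$ converges to $[\f(A,B),Q]$ in $\bS_1$ and $\sum_n\nabla\f_n$
converges uniformly to $\nabla\f$. This proves the claim.

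The claim and the classical theorem give \eqref{HH} when $\f\in\Bes(\R^2)$ and
$\psi$ is a polynomial. Both sides of \eqref{HH} are antisymmetric, so it also
holds when $\f$ is a polynomial and $\psi\in\Bes(\R^2)$. A second application of
the claim finishes the proof.
\end{proof}

Properties (i)--(iv) are now established.

\section{\bf Passage to triple operator integrals}

In \cite{AP1} the commutator is expressed through the divided differences
$$
\dg_1\f(x_1,x_2,y)=\frac{\f(x_1,y)-\f(x_2,y)}{x_1-x_2},\qquad
\dg_2\f(x,y_1,y_2)=\frac{\f(x,y_1)-\f(x,y_2)}{y_1-y_2},
$$
understood as derivatives on the diagonal. We check that \eqref{series} is the
same formula.

Here is the definition of the integrals from \cite{ANP,AP1}, in the case we need.
Let $\Psi(x_1,x_2,y)=\sum_{j,k\ge0}\alpha_j(x_1)\beta_k(x_2)\gamma_{jk}(y)$, where
$\{\alpha_j\}$ and $\{\beta_k\}$ are bounded $\ell^2$-valued functions and
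$\{\gamma_{jk}\}$ is a bounded function with values in the operators on $\ell^2$.
For $T\in\bS_1$ put
$$
S_N=\sum_{j,k\le N}\alpha_j(A)\,T\,\beta_k(A)\,\gamma_{jk}(B).
$$
Then $W=\iiint\Psi\,dE_A\,T\,dE_A\,dE_B$ is the operator such that
$\trace(WK)=\lim_N\trace(S_NK)$ for all compact $K$. The integral
$\iiint\Psi\,dE_A\,dE_B\,T\,dE_B$ is defined in the same way, from a representation
$\Psi=\sum\gamma_{jk}(x)\alpha_j(y_1)\beta_k(y_2)$ and the partial sums of
$\sum\gamma_{jk}(A)\alpha_j(B)T\beta_k(B)$.

\begin{thm}\label{toi}
Under the hypotheses of Theorem {\rm\ref{Q}}, the functions $\dg_1\f$ and
$\dg_2\f$ have such representations on $J^3$, and
$$
[\f(A,B),Q]=\iiint\dg_1\f\,dE_A\,[A,Q]\,dE_A\,dE_B
+\iiint\dg_2\f\,dE_A\,dE_B\,[B,Q]\,dE_B .
$$
In particular, this holds for $Q=\psi(A,B)$ under the hypotheses of
Theorem {\rm\ref{main}}.
\end{thm}

\begin{proof}
We may assume that $\f$ is not constant. Let $\G_n$ be the contour with
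$\delta=2^{-n-1}$, and let $\Omega$ be the union of those $\G_n$ for which
$\f_n\ne0$. Put $a(z,x)=(z-x)^{-1}$. Define a measure $\mu$ on $\Omega$ and a
function $c$ by
$$
d\mu(z)=\frac{\|\f_n\|_{L^\infty}}{2\pi}\,|dz|,\qquad
c(z,y)\,d\mu(z)=\frac{\f_n(z,y)}{2\pi\ri}\,dz\qquad\text{on }\G_n .
$$
For $x,y\in J$, \eqref{PW} and \eqref{scal} give $|c(z,y)|\le e$ and
$\|a(\cdot,x)\|_{L^2(\mu)}\le\kappa$, where $\kappa=2\|\f\|_{\Bes}^{1/2}$. By
Cauchy's formula and \eqref{LP},
$$
\dg_1\f(x_1,x_2,y)=\int_\Omega a(z,x_1)\,a(z,x_2)\,c(z,y)\,d\mu(z).
$$
With $T=[A,Q]$, the first series in \eqref{series} equals
$$
V=\int_\Omega a(z,A)\,T\,a(z,A)\,c(z,B)\,d\mu(z).
$$

Choose an orthonormal basis $\{h_j\}_{j\ge0}$ of $L^2(\mu)$ consisting of real
functions. Let $\alpha_j(x)=\beta_j(x)$ be the coefficients of $a(\cdot,x)$, and
let $\{\gamma_{jk}(y)\}$ be the matrix of multiplication by $c(\cdot,y)$. This is a
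representation of $\dg_1\f$ of the required kind. Its partial sum $S_N$ is
obtained from $V$ by replacing $a$ with
$a_N(z,x)=\sum_{j\le N}h_j(z)\alpha_j(x)$.

The functions $\rho_N(x)=\|(a-a_N)(\cdot,x)\|_{L^2(\mu)}$ are bounded by $\kappa$
and tend to $0$ pointwise, so $\rho_N(A)\to0$ strongly. Take a Schmidt expansion
$T=\sum_ls_l(\cdot,\eta_l)\xi_l$ and write
$aTa-a_NTa_N=(a-a_N)Ta+a_NT(a-a_N)$. The argument of Lemma \ref{res} gives
$$
\|V-S_N\|_{\bS_1}\le e\kappa\sum_ls_l
\big(\|\rho_N(A)\xi_l\|+\|\rho_N(A)\eta_l\|\big)\longrightarrow0 .
$$
Thus $V$ is the first triple operator integral.

For the second one, define $c(z,x)$ from $\f_n(x,z)$ instead. The second series in
\eqref{series} is then $\int_\Omega c(z,A)a(z,B)[B,Q]a(z,B)\,d\mu(z)$. The bounded
factor $c$ again stands outside, so the same estimate applies.
\end{proof}

As in \cite{AP1}, the constants above do not depend on $\|A\|$ or $\|B\|$.
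Boundedness is still needed in \eqref{C1} and in the classical formula
\eqref{HH}. The question in \cite{AP1} of extending the principal function and the
trace formula to unbounded pairs is not addressed here.

\begin{thebibliography}{ANP}
\footnotesize

\bibitem[ABF]{ABF} J. Arazy, T.J. Barton and Y. Friedman,
{\it Operator differentiable functions},
Integral Equations Operator Theory {\bf13} (1990), 461--487.

\bibitem[ANP]{ANP} A.B. Aleksandrov, F.L. Nazarov and V.V. Peller,
{\it Functions of noncommuting self-adjoint operators under perturbation and
estimates of triple operator integrals}, Adv. Math. {\bf295} (2016), 1--52.

\bibitem[AP1]{AP1} A.B. Aleksandrov and V.V. Peller,
{\it Almost commuting functions of almost commuting self-adjoint operators},
arXiv:1412.3535.

\bibitem[AP2]{AP2} A.B. Aleksandrov and V.V. Peller,
{\it Functions of almost commuting operators and an extension of the Helton--Howe
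trace formula}, J. Funct. Anal. {\bf271} (2016), 3300--3322.

\bibitem[AP3]{AP3} A.B. Aleksandrov and V.V. Peller,
{\it Functions of $\bS_p$-almost commuting unitary operators and contractions.
An extension of the Carey--Pincus trace formula}, arXiv:2611.01149.

\bibitem[BS]{BS} M.Sh. Birman and M.Z. Solomyak,
{\it Double Stieltjes operator integrals},
Problems of Math. Phys., Leningrad Univ. {\bf1} (1966), 33--67.

\bibitem[CP]{CP} R.W. Carey and J.D. Pincus,
{\it Mosaics, principal functions, and mean motion in von Neumann algebras},
Acta Math. {\bf138} (1977), 153--218.

\bibitem[FP]{FP} R.L. Frank and A. Pushnitski,
{\it Trace class conditions for functions of Schr\"odinger operators},
Comm. Math. Phys. {\bf335} (2015), 477--496; arXiv:1402.0763.

\bibitem[HH]{HH} J.W. Helton and R. Howe,
{\it Integral operators: commutators, traces, index and homology},
Lecture Notes in Math. {\bf345}, Springer, 1973, 141--209.

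\bibitem[JTT]{JTT} K. Juschenko, I.G. Todorov and L. Turowska,
{\it Multidimensional operator multipliers},
Trans. Amer. Math. Soc. {\bf361} (2009), 4683--4720.

\bibitem[K]{K} T. Kato,
{\it Wave operators and similarity for some non-selfadjoint operators},
Math. Ann. {\bf162} (1966), 258--279.

\bibitem[Pee]{Pee} J. Peetre, {\it New thoughts on Besov spaces},
Duke University, Durham, 1976.

\bibitem[Pe1]{Pe1} V.V. Peller,
{\it Hankel operators in the perturbation theory of unitary and self-adjoint
operators}, Funct. Anal. Appl. {\bf19} (1985), 111--123.

\bibitem[Pe2]{Pe2} V.V. Peller,
{\it Functional calculus for a pair of almost commuting selfadjoint operators},
J. Funct. Anal. {\bf112} (1993), 325--345.

\bibitem[Pe3]{Pe4} V.V. Peller,
{\it Commutator estimates for functions of noncommuting self-adjoint operators},
arXiv:2608.16731.

\bibitem[Pi]{Pi} J.D. Pincus,
{\it Commutators and systems of singular integral equations, I},
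Acta Math. {\bf121} (1968), 219--249.

\end{thebibliography}

\end{document}
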